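\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Schr\"odinger groups under optimal heat kernel decay]
{Weak type $(1,1)$ bounds for Schr\"odinger groups under optimal decay of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B37, 35J10, 47A60}
\keywords{Weak type $(1,1)$ bounds, Schr\"odinger group, Poisson type bounds, space of homogeneous type}

\begin{abstract}
Let $L\ge0$ be self-adjoint on $L^2(X)$, where $X$ is a space of homogeneous type with a dimension $n$. Chen, Duong, Li, Song and Yan proved that a Gaussian bound for the heat kernel makes $(I+L)^{-n/2}e^{itL}$ of weak type $(1,1)$, with norm $O((1+|t|)^{n/2})$. We obtain the same conclusion from
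\[
|p_t(x,y)|\le \frac{C}{V(y,t^{1/m}+d(x,y))}\,\omega\Big(\frac{d(x,y)}{t^{1/m}}\Big),\qquad \int_0^\infty\omega(r)\,dr<\infty,
\]
where $\omega$ is non-increasing. Among regular profiles $\omega$, integrability is also necessary. For non-integrable regular profiles and $m>1$ we find the exact loss of derivatives and the exact growth in time. We also prove the sharp $L^p$ estimates for all $m>0$. In particular, for Poisson type decay of order $n+\kappa$, the known condition $\kappa>[n/2]+1$ for the endpoint $L^p$ estimate is replaced by the optimal condition $\kappa>1$. The results apply to fractional Schr\"odinger operators on arbitrary open subsets of $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a non-negative self-adjoint operator $L$ on $L^2(X)$, where $(X,d,\mu)$ is a space of homogeneous type with a dimension $n$ (see \eqref{doub}). The Cauchy problem
\[
i\partial_tu+Lu=0,\qquad u|_{t=0}=f
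\]
is solved by the unitary group $u=e^{itL}f$. Outside $L^2$ the solution loses derivatives and grows in time, and one would like to know both losses exactly. Throughout, $n_p=n|1/p-1/2|$.

For the Laplacian on $\R^n$, Miyachi \cite{Mi} found the sharp estimate
\begin{equation}\label{Lp}
\|(I+L)^{-s}e^{itL}f\|_p\le C(1+|t|)^{s}\|f\|_p,\qquad s=n_p,\quad 1<p<\infty .
\end{equation}
Suppose now that the kernel $p_t(x,y)$ of $e^{-tL}$ satisfies, for some $m\ge2$, the Gaussian bound
\begin{equation}\label{GE}
|p_t(x,y)|\le \frac{C}{V(x,t^{1/m})}\exp\Big(-c\Big(\frac{d(x,y)^m}{t}\Big)^{\frac1{m-1}}\Big),\tag{${\rm GE}_m$}
\end{equation}
where $V(x,r)=\mu(B(x,r))$. Then \eqref{Lp} was proved for $s>n_p$ by Carron, Coulhon and Ouhabaz \cite{CCO}, and for $s=n_p$ by Chen, Duong, Li and Yan \cite{CDLY}. At $p=1$, Chen, Duong, Li, Song and Yan \cite[Theorem 1.1]{CDLSY} showed that \eqref{GE} implies
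\begin{equation}\label{weak}
\mu\big(\{x:|(I+L)^{-n/2}e^{itL}f(x)|>\lambda\}\big)\le C\lambda^{-1}(1+|t|)^{n/2}\|f\|_1,\qquad t\in\R,
\end{equation}
for $\lambda>\|f\|_1/\mu(X)$. An earlier result on the line is in \cite{CKS}, and Fan \cite{Fan} gave a weak type $(p,p)$ version under generalized Gaussian bounds.

Non-local operators do not satisfy \eqref{GE}. For them one expects a Poisson type bound
\begin{equation}\label{Poi}
|p_t(x,y)|\le \frac{C}{V(x,t^{1/m})}\Big(1+\frac{d(x,y)}{t^{1/m}}\Big)^{-n-\kappa}.
\end{equation}
Frequency localized forms of \eqref{Lp} under polynomial decay were obtained in \cite{DN,BDN,COSY}. Chen, Duong, Fan, Li and Yan \cite{CDFLY} proved \eqref{Lp} itself when $\kappa>[n/2]+1$. For $n\ge2$ this excludes all the Schr\"odinger operators of order $\alpha<2$, for which $\kappa=\alpha$. For smaller $\kappa$ there are multiplier theorems that require more smoothness; see Hebisch \cite{He} and Merz \cite{Me}. We do not know of an earlier proof of \eqref{weak} under \eqref{Poi}, for any $\kappa$.

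This article determines how much decay is needed. A \emph{profile} is a non-increasing function $\omega:[0,\infty)\to(0,1]$ equal to $1$ on $[0,1]$. For $m>0$ we consider the condition
\begin{equation}\label{P}
|p_t(x,y)|\le \frac{C}{V(y,t^{1/m}+d(x,y))}\,\omega\Big(\frac{d(x,y)}{t^{1/m}}\Big),\qquad t>0,\ x,y\in X.\tag{${\rm P}_{m,\omega}$}
\end{equation}
By doubling, \eqref{Poi} implies \eqref{P} with $\omega_\kappa(r)=\min\{1,r^{-\kappa}\}$, and \eqref{GE} implies it for every $\omega_\kappa$. Our main result is the following.

\begin{thm}\label{th1}
Let $(X,d,\mu)$ be a space of homogeneous type with a dimension $n$. Assume that $L$ satisfies \eqref{P} with $m>0$ and
\begin{equation}\label{int}
\int_0^\infty\omega(r)\,dr<\infty.
\end{equation}
Then \eqref{weak} holds for every $\lambda>0$, and \eqref{Lp} holds for every $1<p<\infty$, with constants independent of $t$ and $f$.
\end{thm}

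Thus $\kappa>1$ suffices in every dimension. To describe what happens when \eqref{int} fails, set
\[
\Omega(r)=\int_0^r\omega(u)\,du,\qquad \sigma(r)=\frac r{\Omega(r)},\qquad \rho(\tau)=\max\{r\ge1:\sigma(r)\le\tau\}\quad(\tau\ge1).
\]
The number $\rho(\tau)$ is the distance that a wave of unit frequency can travel in time $\tau$. We call $\omega$ \emph{admissible} if $\Omega(ar)\le Ca^{1-\delta}\Omega(r)$ for some $\delta\in(0,1]$ and all $a,r\ge1$. Every integrable profile is admissible, and so is every $\omega_\kappa$ with $\kappa>0$. Put
\[
\cN_p(s,t)=\sup_{\lambda\ge1}\ \lambda^{-s}\rho\big(\lambda(1+|t|)\big)^{n_p}.
\]

\begin{thm}\label{th2}
Let $X$ be as above, let $L$ satisfy \eqref{P} with $\omega$ admissible, and let $s\ge0$, $t\in\R$.
\begin{itemize}
\item[(i)] If $m>1$, or if $\omega=\omega_\kappa$ with $\kappa<m\le1$, then
\[
\|(I+L)^{-s}e^{itL}\|_{L^1\to L^{1,\infty}}\le C\cN_1(s,t).
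\]
\item[(ii)] For all $m>0$ and $1<p<\infty$, $\ \|(I+L)^{-s}e^{itL}\|_{L^p\to L^p}\le C\cN_p(s,t)$.
\end{itemize}
\end{thm}

These bounds cannot be improved. We call $\omega$ \emph{regular} if, for some $\delta\in(0,1)$,
\begin{equation}\label{reg}
c\,a^{-m}\omega(r)\le\omega(ar)\le Ca^{-\delta}\omega(r),\qquad a,r\ge1.
\end{equation}
Integrating the right-hand inequality shows that regular profiles are admissible. Examples are $\omega_\kappa$ with $0<\kappa\le m$ and, when $m>1$, the profiles equal to $r^{-1}(\log er)^{-b}$ for $r\ge1$, where $b\ge0$.

\begin{thm}\label{th3}
Let $n\in\mathbb N$, $m>0$, and let $\omega$ be regular. There is a non-negative self-adjoint operator $L$ on $L^2(\R^n)$ satisfying \eqref{P} such that for $s\ge0$, $1\le p\le2$ and $t\in\R$,
\begin{equation}\label{low}
\|(I+L)^{-s}e^{itL}\|_{L^p\to L^{p,\infty}}\ge c_s\sup_{\lambda\ge1}\lambda^{-s}\rho(1+\lambda|t|)^{n_p}.
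\end{equation}
In particular, if \eqref{int} fails, then $(I+L)^{-n/2}e^{itL}$ is not of weak type $(1,1)$ for any $t\ne0$.
\end{thm}

For $|t|\ge1$ the right side of \eqref{low} is comparable to $\cN_p(s,t)$. The last assertion holds because $\rho(\tau)/\tau=\Omega(\rho(\tau))$. So for a regular profile, \eqref{weak} holds for all operators satisfying \eqref{P} \emph{if and only if} $\omega$ is integrable. For $\omega_\kappa$ with $\kappa\le m$ and $m>1$, the sharp results at $p=1$ are as follows, where $\tau=1+|t|$.
\[
\begin{array}{c|c|c|c}
 &\rho(\tau)\text{ is comparable to}&\text{range of }s&\text{growth of the norm}\\ \hline
\kappa>1&\tau&s\ge n/2&\tau^{n/2}\\
\kappa=1&\tau\log(e\tau)&s>n/2&(\tau\log(e\tau))^{n/2}\\
\kappa<1&\tau^{1/\kappa}&s\ge n/(2\kappa)&\tau^{n/(2\kappa)}
\end{array}
\]
One endpoint with $m<1$ is left undecided; see Remark~\ref{rem}.

Let us comment on the proofs. In \cite{CDLSY} the key input is a bound for the heat kernel at complex times. The papers \cite{DN,BDN,COSY,CDFLY} use the commutator method of Jensen and Nakamura \cite{JN}, in which $[n/2]+1$ commutators with the distance must be bounded. We use a single commutator, with a weight adapted to the volume growth and to the radius $\rho(\tau)$. Short jumps then cost only a first moment of the kernel, and long jumps give a Hilbert--Schmidt operator. As in \cite{He,COSY}, we regard functions of $L$ as functions of $e^{-L}$. The division into an $L^1$ part and an $L^2$ part goes back to Fefferman \cite{F} and is also used in \cite{CDLSY}. For the $L^p$ bounds we use the decomposition of Duong and McIntosh \cite{DM}, and we combine frequencies in $\ell^p$ in the spirit of Rogers and Seeger \cite{RS}.

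The exponent $n+1$ is known in physics as the threshold for a linear light cone for a particle with long-range hopping. Tran et al.\ \cite{T} proved this, showing sharpness by a time-dependent protocol that spreads the particle over larger and larger cubes; see \cite{LL} for a light cone with a logarithmic correction in the critical case. Our example shares the idea of spreading scale by scale. It must, however, be time-independent and use jumps of all lengths at once.

Section 2 contains the kernel estimates. Theorems~\ref{th1} and~\ref{th2} are proved in Section 3, and Theorem~\ref{th3} in Section 4. Section 5 treats measurable subsets of $X$ and fractional Schr\"odinger operators.

\section{Preliminary results}

The space $(X,d)$ is metric, $\mu$ is a Borel measure that is positive and finite on balls, and
\begin{equation}\label{doub}
V(x,ar)\le Ca^nV(x,r),\qquad a\ge1,\ r>0,\ x\in X.
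\end{equation}
We write $A\sim B$ if $cB\le A\le CB$. Since $V(x,r+d(x,y))\sim V(y,r+d(x,y))$, the bound \eqref{P} is symmetric in $x$ and $y$. The uncentered Hardy--Littlewood maximal operator is denoted by $\cM$. Estimates are proved for bounded functions with bounded support and extend by density.

In Sections 2 and 3, $L$ satisfies \eqref{P} with $\omega$ admissible, and $\eps=\delta/2$. The function $\sigma$ is continuous and non-decreasing, $\sigma(1)=1$, and $ca^\delta\sigma(r)\le\sigma(ar)\le a\sigma(r)$ for $a,r\ge1$. Hence $\sigma(\rho(\tau))=\tau$ and
\begin{equation}\label{rho}
\tau\le\rho(\tau),\qquad a\rho(\tau)\le\rho(a\tau)\le Ca^{1/\delta}\rho(\tau),\qquad \rho(\sigma(r))\le Cr.
\end{equation}
Since $\omega\le1/\sigma$, we also have
\begin{equation}\label{tail}
\sum_{k\ge0}2^{k\eps}\omega(2^kR)\le \frac C{\sigma(R)},\qquad R\ge1.
\end{equation}
Splitting $X$ into dyadic annuli gives, for $R,r>0$ and $D\ge0$,
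\begin{gather}
\int_{d(x,y)\ge D}\frac{(R+d(x,y))^{-2\eps}}{V(y,R+d(x,y))}\,d\mu(x)\le C(R+D)^{-2\eps},\label{ann}\\
\int_X|p_{r^m}(y,z)||f(z)|\,d\mu(z)\le C\sup_{u\ge r}\frac1{V(y,u)}\int_{B(y,u)}|f|\,d\mu.\label{max}
\end{gather}

We now introduce the weights. Fix $y\in X$; no constant will depend on it. Let
\[
\Theta(u)=\int_u^{2u}V(y,v)^{1/2}v^{\eps-1}\,dv,\qquad w_R(x)=\frac{\Theta(R+d(x,y))}{\Theta(R)}\quad(R\ge1).
\]
Then $\Theta$ is locally Lipschitz and increasing, $\Theta(u)\sim u^\eps V(y,u)^{1/2}$, and $\Theta'(u)\le C\Theta(u)/u$. Moreover,
\begin{equation}\label{comp}
c\,w_{R'}\le w_R\le C(R'/R)^{n/2+\eps}w_{R'},\qquad 1\le R\le R'.
\end{equation}
For the first inequality, note that $w_{R'}\le C$ where $d(x,y)\le R'$, and that $R'+d(x,y)\le2(R+d(x,y))$ elsewhere. The second follows from \eqref{doub}.

Let $w_{R,j}=\min\{w_R,j\}$ for $j\ge1$. These truncations also satisfy \eqref{comp}. For a bounded operator $S$ on $L^2(X)$ define
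\[
[S]_R=\sup_{j\ge1}\big\|w_{R,j}Sw_{R,j}^{-1}-S\big\|_{2\to2}.
\]
We have $we^{i\xi S}w^{-1}=e^{i\xi wSw^{-1}}$ for $w=w_{R,j}$. If $S$ is self-adjoint, the Dyson series therefore gives
\begin{equation}\label{dyson}
[e^{i\xi S}]_R\le e^{|\xi|[S]_R}-1,\qquad \xi\in\R.
\end{equation}

\begin{lemma}\label{le1}
Let $H=e^{-L}$. Then $[H]_R\le C/\sigma(R)$ for all $R\ge1$.
\end{lemma}

\begin{proof}
Write $a=R+d(x,y)$ and $b=R+d(z,y)$. Truncation moves the quotient $w_R(x)/w_R(z)$ towards $1$. So it suffices to bound the $L^2$ operator norm of the kernel
\[
k(x,z)=\Big|\frac{\Theta(a)}{\Theta(b)}-1\Big|\,|p_1(x,z)|.
\]

Suppose first that $a\le2b$. Then
\[
\Big|\frac{\Theta(a)}{\Theta(b)}-1\Big|\le C\frac{|a-b|}{b}\le C\min\Big\{1,\frac{d(x,z)}R\Big\}.
\]
The first inequality follows from the bound on $\Theta'$ if $a\ge b/2$, and is trivial otherwise. By Schur's test and \eqref{tail}, this part of $k$ has norm at most
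\[
C\sum_{l\ge0}\min\{1,2^l/R\}\,\omega(2^{l-1})\le C\frac{\Omega(R)}R+C\sum_{l\ge0}\omega(2^lR)\le\frac C{\sigma(R)}.
\]

Suppose next that $a>2b$. Then $a>2R$, $d(x,z)>a/2$ and $B(y,a)\subset B(z,3d(x,z))$. Thus $|p_1(x,z)|\le C\omega(a/2)/V(y,a)$, and
\[
k(x,z)\le C\,\frac{a^\eps\omega(a/2)}{V(y,a)^{1/2}}\cdot\frac{1}{b^{\eps}V(y,b)^{1/2}}.
\]
The first factor depends only on $x$. Its $L^2$ norm over $\{a>2R\}$ is at most $C\sum_{l\ge0}(2^lR)^\eps\omega(2^lR)\le CR^\eps/\sigma(R)$. The second factor depends only on $z$, and has $L^2$ norm at most $CR^{-\eps}$ by \eqref{ann}. So this part of $k$ has Hilbert--Schmidt norm at most $C/\sigma(R)$.
\end{proof}

\begin{lemma}\label{le2}
There is an integer $k_0$ such that $[\Phi(H)]_R\le C\|\Phi\|_{C^{k_0}}/\sigma(R)$ for all $R\ge1$ and all smooth $\Phi$ supported in $[0,e^5]$.
\end{lemma}

\begin{proof}
If $|\xi|\le\sigma(R)$, then $[e^{i\xi H}]_R\le C|\xi|/\sigma(R)$ by \eqref{dyson} and Lemma~\ref{le1}. If $|\xi|>\sigma(R)$, put $R'=\rho(|\xi|)\ge R$. The same two facts give $[e^{i\xi H}]_{R'}\le C$. By \eqref{comp} and \eqref{rho},
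\[
[e^{i\xi H}]_R\le C(R'/R)^{n/2+\eps}\le C|\xi|^{(n/2+\eps)/\delta}.
\]
In both cases $[e^{i\xi H}]_R\le C(1+|\xi|)^{1+(n/2+\eps)/\delta}/\sigma(R)$. It remains to write $\Phi(H)$ as an integral of $e^{i\xi H}$ by Fourier inversion.
\end{proof}

The next estimate is the basis of both upper bounds.

\begin{prop}\label{key}
Let $r>0$, $\tau\ge1$, $|u|\le\tau$, and let $G$ be smooth and supported in $[-4,4]$. The kernel $K$ of $e^{iur^mL}G(r^mL)$ satisfies, for $y\in X$ and $D\ge0$,
\[
\int_{d(x,y)\ge D}|K(x,y)|\,d\mu(x)\le C\|G\|_{C^{k_0}}\,\rho(\tau)^{n/2}\Big(1+\frac D{r\rho(\tau)}\Big)^{-\eps}.
\]
\end{prop}

\begin{proof}
Replacing $d$ by $d/r$ and $L$ by $r^mL$ preserves \eqref{doub} and \eqref{P}, so we may take $r=1$. Let $\Phi(v)=v^{-1}G(-\log v)$. Fix a real $\Psi\in C_c^\infty(0,2)$ equal to $-\log v$ on $[e^{-4},1]$. Then
\[
e^{iuL}G(L)=e^{iu\Psi(H)}\Phi(H)H,\qquad K(\cdot,y)=e^{iu\Psi(H)}\Phi(H)\,p_1(\cdot,y).
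\]
Take $R=\rho(\tau)$. Lemma~\ref{le2} gives $[\Psi(H)]_R\le C/\tau$, so $[e^{iu\Psi(H)}]_R\le C$ by \eqref{dyson}. It also gives $[\Phi(H)]_R\le C\|G\|_{C^{k_0}}$. By \eqref{comp}, \eqref{P} and \eqref{tail},
\[
\|w_Rp_1(\cdot,y)\|_2^2\le \frac C{V(y,1)}\int_X\frac{(1+d(x,y))^{2\eps}\omega(d(x,y))^2}{V(y,1+d(x,y))}\,d\mu(x)\le\frac C{V(y,1)}.
\]
Apply these bounds with the weight $w_{R,j}$ and let $j\to\infty$. We obtain
\[
\|w_RK(\cdot,y)\|_2\le C\|G\|_{C^{k_0}}V(y,1)^{-1/2}.
\]
On the other hand, \eqref{ann} and \eqref{doub} yield
\[
\int_{d(x,y)\ge D}w_R^{-2}\,d\mu\le CV(y,R)(1+D/R)^{-2\eps}\le CR^nV(y,1)(1+D/R)^{-2\eps}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The last lemma shows that the case $m\le1$ of Theorem~\ref{th1} is degenerate.

\begin{lemma}\label{le3}
If $m<2$ and $r^m\omega(r)\to0$ as $r\to\infty$, then $L$ is a multiplication operator.
\end{lemma}

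\begin{proof}
Let $q_t(f)=t^{-1}\langle f-e^{-tL}f,f\rangle$. As $t\downarrow0$ this increases to the quadratic form $q(f)\in[0,\infty]$ of $L$. Let $\psi$ be a real Lipschitz function. The form
\[
q_t(e^{i\psi}f)+q_t(e^{-i\psi}f)-2q_t(f)
\]
has kernel $2t^{-1}(1-\cos(\psi(x)-\psi(y)))p_t(x,y)$. With $r=t^{1/m}$, Schur's test bounds its norm by
\[
C_\psi\sum_{k\ge0}2^{km}\omega(2^k)\min\{(2^kr)^{-m},(2^kr)^{2-m}\},
\]
which tends to $0$ with $r$. Hence, if $q(f)<\infty$, the numbers $q(e^{ik\psi}f)$, $k\in\Z$, are finite and form an arithmetic progression. Being non-negative, they are all equal. So the unitary operator $e^{i\psi}$ preserves $q$ and commutes with $e^{-tL}$. Take $\psi=\min\{1,d(\cdot,x_j)\}$, with $x_j$ running over a countable dense set. It follows that $p_t=0$ almost everywhere off the diagonal.
\end{proof}

\section{Proof of Theorems~\ref{th1} and \ref{th2}}

Choose $\phi_0\in C_c^\infty(-1/2,2)$ equal to $1$ on $[0,1]$, and let $\phi(v)=(\phi_0(v)-\phi_0(2v))\chi_{(0,\infty)}(v)$. Set
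\[
G_0(v)=(1+v)^{-s}\phi_0(v),\qquad G_\ell(v)=(2^{-\ell}+v)^{-s}\phi(v)\quad(\ell\ge1).
\]
These functions are bounded in $C^{k_0}$ uniformly in $\ell$, and
\begin{equation}\label{dec}
(I+L)^{-s}e^{itL}=\sum_{\ell\ge0}2^{-\ell s}S_\ell,\qquad S_\ell=e^{itL}G_\ell(2^{-\ell}L).
\end{equation}
Put
\[
r_\ell=2^{-\ell/m},\qquad \rho_\ell=\rho(2^\ell(1+|t|))\ge2^\ell,\qquad R_\ell=r_\ell\rho_\ell.
\]
By Proposition~\ref{key}, the kernel $K_\ell$ of $S_\ell$ satisfies
\begin{equation}\label{Kl}
\int_{d(x,y)\ge D}|K_\ell(x,y)|\,d\mu(x)\le C\rho_\ell^{n/2}(1+D/R_\ell)^{-\eps}.
\end{equation}

\medskip
\noindent\underline{Proof of Theorem~\ref{th2}(i).}
Let $M=\cN_1(s,t)<\infty$, so that $2^{-\ell s}\le M\rho_\ell^{-n/2}$. We have $R_{\ell+k}\ge c2^{k\beta}R_\ell$ for some $\beta>0$. Indeed, one can take $\beta=1-1/m$ if $m>1$, by \eqref{rho}, and $\beta=1/\kappa-1/m$ in the other case. Hence
\begin{equation}\label{lac}
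\sum_{\ell:R_\ell\le h}(R_\ell/h)^\eps+\sum_{\ell:R_\ell>h}(h/R_\ell)^n\le C,\qquad h\ge0.
\end{equation}

Given $f$ and $\lambda>0$, let $E=\{\cM f>\lambda/M\}$. Then $\mu(E)\le CM\lambda^{-1}\|f\|_1$. If $E=X$ there is nothing more to prove. Otherwise set $h(y)=d(y,X\setminus E)$ and split $f$, separately for each frequency, as
\[
f=f_\ell'+f_\ell'',\qquad f_\ell'=f\chi_{\{h\ge R_\ell\}},\quad f_\ell''=f\chi_{\{h<R_\ell\}}.
\]
If $x\notin E$, then $d(x,y)\ge h(y)$. So \eqref{Kl} and \eqref{lac} give
\begin{equation}\label{L1part}
\int_{X\setminus E}\sum_\ell2^{-\ell s}|S_\ell f'_\ell|\,d\mu
\le CM\int_X|f(y)|\sum_{\ell:R_\ell\le h(y)}\Big(\frac{R_\ell}{h(y)}\Big)^\eps d\mu(y)\le CM\|f\|_1.
\end{equation}

We estimate the functions $f''_\ell$ in $L^2$. For $u>0$ the ball $B(y,u+h(y))$ meets $X\setminus E$, so the mean of $|f|$ over it is at most $\lambda/M$. By \eqref{max} and \eqref{doub},
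\[
\int_X|p_{r_\ell^m}(y,z)||f(z)|\,d\mu(z)\le C\frac\lambda M\Big(1+\frac{h(y)}{r_\ell}\Big)^n.
\]
The spectral supports of the $S_\ell$ have bounded overlap, and $|G_\ell(v)|^2\le Ce^{-v}$ for $v\ge0$. Therefore
\begin{align}
\Big\|\sum_\ell2^{-\ell s}S_\ell f''_\ell\Big\|_2^2
&\le CM^2\sum_\ell\rho_\ell^{-n}\big\langle e^{-2^{-\ell}L}f''_\ell,f''_\ell\big\rangle\nonumber\\
&\le CM\lambda\int_X|f(y)|\sum_{\ell:R_\ell>h(y)}\Big(\rho_\ell^{-n}+\Big(\frac{h(y)}{R_\ell}\Big)^n\Big)d\mu(y)\le CM\lambda\|f\|_1,\label{L2part}
\end{align}
where we used \eqref{lac} and $\rho_\ell\ge2^\ell$. Apply Chebyshev's inequality to \eqref{L1part} and \eqref{L2part}, and add the bound for $\mu(E)$. This gives
\[
\mu(\{|(I+L)^{-s}e^{itL}f|>\lambda\})\le CM\lambda^{-1}\|f\|_1.\tag*{$\square$}
\]

\medskip
\noindent\underline{Proof of Theorem~\ref{th2}(ii).}
By duality we may assume $1<p<2$. We claim that
\begin{equation}\label{vec}
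\sum_{\ell\ge0}\rho_\ell^{-n}\mu\big(\{\rho_\ell^{n/2}|S_\ell f|>\lambda\}\big)\le C\lambda^{-1}\|f\|_1,\qquad\lambda>0.
\end{equation}

Assume this for the moment. Give $X\times\{0,1,\dots\}$ the measure that equals $\rho_\ell^{-n}\mu$ on the $\ell$-th copy of $X$. Then $f\mapsto(\rho_\ell^{n/2}S_\ell f)_\ell$ is of weak type $(1,1)$ by \eqref{vec}. It is bounded on $L^2$, since $\sum_\ell\|S_\ell f\|_2^2\le C\|f\|_2^2$. The Marcinkiewicz theorem gives
\[
\sum_\ell\big\|\rho_\ell^{-n_p}S_\ell f\big\|_p^p\le C\|f\|_p^p.
\]
Let $P_0=\tilde\phi_0(L)$ and $P_\ell=\tilde\phi(2^{-\ell}L)$ for $\ell\ge1$. Here $\tilde\phi_0\in C_c^\infty(-4,4)$ equals $1$ on $[0,2]$, and $\tilde\phi\in C_c^\infty(1/4,4)$ equals $1$ on $[1/2,2]$. The map $(g_\ell)\mapsto\sum P_\ell g_\ell$ is bounded from $\ell^1(L^1)$ to $L^1$ by Proposition~\ref{key}, and from $\ell^2(L^2)$ to $L^2$ by orthogonality. It is therefore bounded from $\ell^p(L^p)$ to $L^p$. Since $P_\ell S_\ell=S_\ell$ and $2^{-\ell s}\le\cN_p(s,t)\rho_\ell^{-n_p}$, assertion (ii) follows from \eqref{dec}.

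We now prove \eqref{vec}. The term $\ell=0$ is covered by \eqref{Kl} with $D=0$. Since $\sum\rho_\ell^{-n}\le C$, we may assume that $\lambda$ exceeds a large multiple of $\|f\|_1/\mu(X)$. The Calder\'on--Zygmund decomposition \cite[Chapter 3]{CW} then gives $f=g+\sum b_j$. Each $b_j$ is supported in a ball $B_j=B(x_j,a_j)$, the balls have bounded overlap, and
\[
\|g\|_2^2\le C\lambda\|f\|_1,\qquad\|b_j\|_1\le C\lambda\mu(B_j),\qquad\sum_j\mu(B_j)\le C\lambda^{-1}\|f\|_1.
\]
As in \cite{DM}, \eqref{max} shows that $|\langle e^{-a_j^mL}b_j,u\rangle|\le C\lambda\int_{B_j}\cM u\,d\mu$ for $u\in L^2$. Hence $\tilde g=g+\sum e^{-a_j^mL}b_j$ satisfies $\|\tilde g\|_2^2\le C\lambda\|f\|_1$. Its contribution to \eqref{vec} is at most $C\lambda^{-2}\sum_\ell\|S_\ell\tilde g\|_2^2\le C\lambda^{-1}\|f\|_1$.

It remains to treat $b_j'=(I-e^{-a_j^mL})b_j$ for $\ell\ge1$. Write $\Lambda=\Lambda_{j,\ell}=a_j/r_\ell$. Define
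\[
B_{j,\ell}=B(x_j,a_j+R_\ell\Lambda^{1/2})\quad\text{if }\Lambda>1,\qquad B_{j,\ell}=\emptyset\quad\text{if }\Lambda\le1.
\]
Since $R_\ell\Lambda^{1/2}=a_j\rho_\ell\Lambda^{-1/2}$, doubling gives
\[
\sum_\ell\rho_\ell^{-n}\mu(B_{j,\ell})\le C\mu(B_j)\sum_{\ell:\Lambda>1}(\rho_\ell^{-n}+\Lambda^{-n/2})\le C\mu(B_j).
\]
The $C^{k_0}$ norm of $G_\ell(v)(1-e^{-\Lambda^mv})$ is at most $C\min\{1,\Lambda^m\}$. So by Proposition~\ref{key},
\[
\sum_{\ell\ge1}\rho_\ell^{-n/2}\int_{X\setminus B_{j,\ell}}|S_\ell b_j'|\,d\mu\le C\|b_j\|_1\sum_\ell\min\{\Lambda^m,\Lambda^{-\eps/2}\}\le C\|b_j\|_1.
\]
Summing the last two estimates over $j$ and using Chebyshev's inequality, we obtain \eqref{vec}.\hfill$\square$

\medskip
\noindent\underline{Proof of Theorem~\ref{th1}.}
Under \eqref{int} the profile is admissible and $\rho(\tau)\le\tau\int_0^\infty\omega$. So $\cN_p(n_p,t)\le C(1+|t|)^{n_p}$, and Theorem~\ref{th2} gives everything except \eqref{weak} for $m\le1$. In that case $r^m\omega(r)\to0$, because $\omega$ is monotone and integrable. By Lemma~\ref{le3}, $(I+L)^{-n/2}e^{itL}$ is then a contraction on $L^1$.\hfill$\square$

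\begin{rem}\label{rem}
For every $m>0$, \eqref{dec} and \eqref{Kl} give
\[
\|(I+L)^{-s}e^{itL}\|_{L^1\to L^1}\le C\sum_\ell2^{-\ell s}\rho_\ell^{n/2}.
\]
With Theorem~\ref{th2}(i), this extends the table in Section 1 to $\kappa\le m\le1$, with one exception: $\kappa=m<1$ and $s=n/(2\kappa)$. There the radii $R_\ell$ are all comparable and \eqref{lac} fails. We do not decide whether weak type $(1,1)$ holds in that case.
\end{rem}

\section{Proof of Theorem~\ref{th3}}

Let $\omega$ be regular and put $J(x)=\omega(|x|)(1+|x|)^{-n}$. On $\R^n$, condition \eqref{P} reads $|p_t(x,y)|\le Ct^{-n/m}J((x-y)/t^{1/m})$. By \eqref{reg}, $J$ is summable over $\Z^n$ and
\begin{equation}\label{J}
J(ax)\le J(x)\le Ca^{n+m}J(ax)\quad(a\ge1),\qquad\sum_{z\in\Z^n}J(x-z)J(z)\le CJ(x).
\end{equation}
For the last inequality, note that $|z|\ge|x|/2$ or $|x-z|\ge|x|/2$.

We first construct a matrix that spreads a concentrated vector over $r^n$ sites in time $\sigma(r)$.

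\begin{lemma}\label{le4}
There are constants $N,C,c>0$ with the following property. For every $r=2^K$, $K\ge0$, there exist a real antisymmetric matrix $A$ on $\Z^n$ and a vector $v_0$, both finitely supported, such that
\[
\|v_0\|_{\ell^1}\le C,\qquad |A(x,y)|\le C\sigma(r)J(x-y),
\]
and
\[
\#\{x:|e^{-\theta A}v_0(x)|\ge cr^{-n/2}\}\ge cr^n\qquad\text{for }4N\le\theta\le8N.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: divergence-free flows.} For $\xi\in\Z$ let $i(\xi)=[\log_2\max\{\xi,1\}]$. Let $\Gamma$ be the set of pairs $x=(\xi,q)$, where $q\subset[0,1)^{n-1}$ is a dyadic cube of side $2^{-i(\xi)}$, and put $\nu(x)=|q|$. If $n=1$, then $q$ is a point and $|q|=1$. Let $z_q$ be the lower corner of $q$. The map $(\xi,q)\mapsto(\xi,[\xi z_q])$, with integer parts taken in each coordinate, is injective. We use it to regard $\Gamma$ as a subset of $\Z^n$. Functions of $\xi$ are also regarded as functions of $x$.

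For $0\le k\le K$, partition $\Z$ into intervals as follows. Each $\xi\le0$ is an interval by itself, and each block $[2^i,2^{i+1})$ is cut into intervals of length $2^{\min\{i,k\}}$. Write $I^+$ and $I^-$ for the right and left neighbours of an interval $I$. For $x=(\xi,q)$, let $I_k(x)$ be the interval containing $\xi$, and let $Q_k(x)\supset q$ be the dyadic cube of side $|I_k(x)|2^{-i(\xi)}$. Define
\[
F_k(x,y)=\pm\frac{\nu(x)\nu(y)}{|I_k(x)||I_k(y)|}\cdot\frac{|Q_k(x)\cap Q_k(y)|}{|Q_k(x)||Q_k(y)|}\qquad\text{if }I_k(y)=I_k(x)^\pm,
\]
and $F_k(x,y)=0$ otherwise. This matrix is antisymmetric.

For fixed $\xi'$ the distinct cubes $Q_k(\xi',q')$ tile $[0,1)^{n-1}$. Hence, for any function $h$ of $\xi$ alone,
\begin{equation}\label{flow}
\sum_yF_k(x,y)h(y)=\frac{\nu(x)}{|I|}\big(h_{I^+}-h_{I^-}\big),\qquad I=I_k(x),
\end{equation}
where $h_I$ is the mean of $h$ over $I$. In particular $\sum_yF_k(x,y)=0$.

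Suppose that $F_k(x,y)\ne0$, where $x=(\xi,q)$ and $y=(\xi',q')$. Put $i=i(\xi)$ and $l=\min\{i,k\}$. Then $|i(\xi')-i|\le1$, $|\xi-\xi'|\le C2^l$ and $|z_q-z_{q'}|\le C2^{l-i}$. Also $|Q_k(x)|=2^{l(n-1)}\nu(x)$. It follows that
\begin{equation}\label{size}
|x-y|\le C2^l,\qquad|F_k(x,y)|\le C\nu(x)2^{-l(n+1)}.
\end{equation}

\smallskip
\emph{Step 2: the matrix.} Let
\[
\beta_k=\frac{2^k\omega(2^k)}{\sum_{l=0}^K2^l\omega(2^l)}\sim\frac{2^k\omega(2^k)}{\Omega(r)},\qquad F=\sum_{k=0}^K\beta_kF_k.
\]
With $\delta$ as in \eqref{reg}, define the increasing function
\[
T(\xi)=\xi\quad(\xi\le0),\qquad T(\xi)=(\xi/r)^\delta\quad(0\le\xi\le r),\qquad T(\xi)=\xi/r\quad(\xi\ge r).
\]
Whenever $F(x,y)\neq0$ we have $|T(y)-T(x)|\le3$ and $F(x,y)(T(y)-T(x))\ge0$. Set
\[
\pi(x)=\sum_yF(x,y)(T(y)-T(x))=\nu(x)\sum_k\beta_k\frac{T_{I_k(x)^+}-T_{I_k(x)^-}}{|I_k(x)|},
\]
where the second equality is \eqref{flow}.

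Let $\gamma_i=2^{-i}(2^i/r)^\delta$ for $i\le K$ and $\gamma_i=1/r$ for $i\ge K$. Then $1/r\le\gamma_i\le1$, and $T'\ge c\gamma_i$ on $(2^i,2^{i+1})$. Thus
\begin{equation}\label{pi}
\pi(x)\ge c\nu(x)\gamma_{i(\xi)},\qquad\pi(x)=2\ \text{ if }\xi\le-1,\qquad\pi(x)=\frac{2\nu(x)}r\ \text{ if }\xi\ge2r.
\end{equation}
For an integer $N\ge3$, let $\Gamma_N$ be the finite set $\{x\in\Gamma:|T(x)|\le9N\}$. Until $N$ is fixed at the end of the proof, all constants are independent of $N$ and $K$. Since $\sum_q\nu(\xi,q)=1$ and the sum over the intervals telescopes,
\begin{equation}\label{mass}
\sum_{x\in\Gamma_N}\pi(x)\le CN.
\end{equation}
We define $A(x,y)=F(x,y)/\sqrt{\pi(x)\pi(y)}$ for $x,y\in\Gamma_N$, and $A(x,y)=0$ otherwise.

\smallskip
\emph{Step 3: the size of $A$.} We claim that for all $i,l\ge0$,
\begin{equation}\label{beta}
\sum_{k:\min\{i,k\}=l}\beta_k\le C\sigma(r)\gamma_i\,2^l\omega(2^l).
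\end{equation}
Unless $l=i<K$, the sum contains at most the term $\beta_l$, and \eqref{beta} follows from $\gamma_i\ge1/r$. If $l=i<K$, then by \eqref{reg},
\[
\sum_{k=i}^K\beta_k\le\frac{C\omega(2^i)}{\Omega(r)}\sum_{k=i}^K2^k2^{-(k-i)\delta}\le\frac{C\omega(2^i)}{\Omega(r)}\,r\Big(\frac{2^i}r\Big)^\delta=C\sigma(r)\gamma_i2^i\omega(2^i).
\]
This proves the claim. When $F(x,y)\ne0$, the lower bounds in \eqref{pi} at $x$ and at $y$ are comparable. So \eqref{size} and \eqref{beta} give
\[
|A(x,y)|\le C\sigma(r)\sum_{l\ge0:\ 2^l\ge c|x-y|}2^{-ln}\omega(2^l)\le C\sigma(r)J(x-y).
\]

\smallskip
\emph{Step 4: a travelling wave.} Fix $g\in C_c^\infty(-2,-1)$ equal to $1$ on $[-7/4,-5/4]$. For $0\le\theta\le8N$ let
\[
v_\theta(x)=\Big(\frac{\pi(x)}N\Big)^{1/2}g\Big(\frac{T(x)-\theta}N\Big)\quad(x\in\Gamma),\qquad v_\theta=0\ \text{ off }\Gamma.
\]
The support of $v_\theta$, and every point joined to it by $F$, lies in $\Gamma_N$. Hence for $x\in\Gamma_N$,
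\[
Av_\theta(x)=(N\pi(x))^{-1/2}\sum_yF(x,y)\,g\Big(\frac{T(y)-\theta}N\Big).
\]
Expand $g$ by Taylor's formula at $(T(x)-\theta)/N$. The constant term vanishes, because $\sum_yF(x,y)=0$. The linear term equals $-\partial_\theta v_\theta(x)$, by the definition of $\pi$. For the remainder we use
\[
\sum_y|F(x,y)|(T(y)-T(x))^2\le3\pi(x).
\]
We find that $|\partial_\theta v_\theta+Av_\theta|\le CN^{-5/2}\pi^{1/2}\chi_{\Gamma_N}$. By \eqref{mass}, the right side has $\ell^2$ norm at most $CN^{-2}$. As $e^{-\theta A}$ is unitary, Duhamel's formula gives
\begin{equation}\label{err}
\|e^{-\theta A}v_0-v_\theta\|_{\ell^2}\le C/N,\qquad0\le\theta\le8N.
\end{equation}

The vector $v_0$ is supported where $-2N<\xi<-N$, so $\|v_0\|_{\ell^1}\le CN^{1/2}$ by \eqref{pi}. Now let $4N\le\theta\le8N$. There are at least $c(Nr)^n$ points with $\theta-7N/4\le T(x)\le\theta-5N/4$. They satisfy $2Nr\le\xi\le7Nr$, so by \eqref{pi},
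\[
v_\theta(x)=\Big(\frac{2\nu(x)}{Nr}\Big)^{1/2}\ge c(Nr)^{-n/2}.
\]
By \eqref{err}, the error exceeds half of this lower bound at no more than $CN^{-2}(Nr)^n$ points. Fixing $N$ large, independently of $K$, proves the lemma.
\end{proof}

\medskip
\noindent\underline{Proof of Theorem~\ref{th3}.}
We place rescaled copies of these matrices in the eigenspaces of a dyadic Laplacian. Let $E_j$ be the averaging operator over the dyadic cubes of side $2^{-j}$ in $\R^n$, and let $L_0=\sum_{j\in\Z}2^{jm}(E_{j+1}-E_j)$. Then
\[
e^{-tL_0}=\sum_j\big(e^{-2^{(j-1)m}t}-e^{-2^{jm}t}\big)E_j.
\]
The kernel of $E_j$ is at most $2^{jn}$ and vanishes for $|z-z'|>2^{-j}\sqrt n$. So the kernel of $e^{-tL_0}$ is at most $C\min\{t^{-n/m},t|z-z'|^{-n-m}\}$. By \eqref{reg}, $L_0$ satisfies \eqref{P}.

Let $h$ be the Haar function on $[0,1)^n$ that equals $1$ for $z_1<1/2$ and $-1$ for $z_1\ge1/2$. The map
\[
U_jv(z)=\sum_{x\in\Z^n}v(x)2^{jn/2}h(2^jz-x)
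\]
is an isometry of $\ell^2(\Z^n)$ into the eigenspace of $L_0$ with eigenvalue $2^{jm}$.

For each triple $(j,K,\pm)$ with $j,K\ge0$, take $A$ and $v_0$ from Lemma~\ref{le4} with $r=2^K$, and a finite set $Z\subset\Z^n$ that carries both. Translate them so that the sets $2^{-j}(Z+[0,1)^n)$ belonging to different triples are disjoint from each other and from $[0,1)^n$. Put $B=\pm i\eta A/\sigma(r)$, a Hermitian matrix. By \eqref{J}, we can fix $\eta>0$, independent of the triple, such that
\[
\|B\|_{\ell^p\to\ell^p}\le\tfrac12\quad(1\le p\le\infty),\qquad|B^k(x,y)|\le2^{-k}J(x-y)\quad(k\ge1).
\]
Define $L=2^{jm}U_j(I+B)U_j^*$ on each of the mutually orthogonal spaces $U_j\ell^2(Z)$, and $L=L_0$ on the orthogonal complement of their sum. Then $L$ is self-adjoint and non-negative.

We check \eqref{P}. The difference $e^{-tL}-e^{-tL_0}$ is the sum over all triples of
\[
e^{-a^m}U_j(e^{-a^mB}-I)U_j^*,\qquad a=2^jt^{1/m}.
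\]
The kernels of these operators have disjoint supports. Put $\zeta=(z-z')/t^{1/m}$. Expanding the exponential and using \eqref{J}, we bound each kernel at $(z,z')$ by
\[
Ca^me^{-a^m/2}\,2^{jn}J(2^j(z-z'))=Ct^{-n/m}a^{n+m}e^{-a^m/2}J(a\zeta)\le Ct^{-n/m}J(\zeta).
\]
Thus $L$ satisfies \eqref{P}.

It remains to prove \eqref{low}. By \eqref{rho} it suffices to consider $\lambda=2^{jm}$ with $j\ge0$. Write $\tau=\lambda|t|$. If $\eta\tau<4N$, then $\rho(1+\tau)\le C$, and it is enough to test the operator on $h$, for which $Lh=h$.

Suppose that $\eta\tau\ge4N$. The sequence $\sigma(2^K)$ starts at $1$, tends to infinity, and at most doubles at each step. So there is $r=2^K$ with $\theta=\eta\tau/\sigma(r)\in[4N,8N]$. By \eqref{rho}, $r\ge c\rho(1+\tau)$. Take the triple $(j,K,\operatorname{sgn}t)$ and let
\[
f=(I+L)^sU_jv_0=(1+\lambda)^sU_j\Big(I+\frac\lambda{1+\lambda}B\Big)^sv_0.
\]
The binomial series gives $\|f\|_p\le C_s\lambda^s2^{jn(1/2-1/p)}$. On the other hand,
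\[
(I+L)^{-s}e^{itL}f=e^{it\lambda}U_je^{-\theta A}v_0.
\]
By Lemma~\ref{le4}, this function has modulus at least $c2^{jn/2}r^{-n/2}$ on a set of measure at least $c2^{-jn}r^n$. Its $L^{p,\infty}$ quasi-norm is therefore at least $c2^{jn(1/2-1/p)}r^{n_p}$. Dividing by $\|f\|_p$ gives \eqref{low}.\hfill$\square$

\section{Schr\"odinger groups on measurable subsets}

Let $U\subset X$ be measurable; it need not be doubling. Suppose that $L\ge0$ is self-adjoint on $L^2(U)$ and satisfies \eqref{P} for $x,y\in U$, with volumes computed in $X$. Following \cite{DM,CDLSY}, extend $e^{-tL}$ and the operators $S_\ell$ by zero to $L^2(X)$. The extension of $H=e^{-L}$ is self-adjoint and obeys the same kernel bound. The identity $e^{iuL}G(L)=e^{iu\Psi(H)}\Phi(H)H$ remains true for the extensions. Proposition~\ref{key} and the arguments of Section 3 therefore apply unchanged, and Lemma~\ref{le3} applies directly on $L^2(U)$. Hence Theorems~\ref{th1} and~\ref{th2} hold on $U$. Here is an application.

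\begin{thm}\label{th5}
Let $U\subset\R^n$ be open, $1<\alpha<2$ and $0\le W\in L^1_{\rm loc}(U)$. Let $L$ be the form sum of $W$ and the fractional Laplacian of order $\alpha$ on $U$ with zero exterior condition. Then for all $t\in\R$:
\begin{itemize}
\item[(i)] $\|(I+L)^{-n/2}e^{itL}f\|_{L^{1,\infty}(U)}\le C(1+|t|)^{n/2}\|f\|_{L^1(U)}$;
\item[(ii)] $\|(I+L)^{-n_p}e^{itL}f\|_{L^p(U)}\le C(1+|t|)^{n_p}\|f\|_{L^p(U)}$ for $1<p<\infty$.
\end{itemize}
The constants depend only on $n$, $\alpha$ and $p$.
\end{thm}

\begin{proof}
By the Feynman--Kac formula, $p_t(x,y)$ is dominated by the density of the symmetric $\alpha$-stable process on $\R^n$. This density is at most $Ct(t^{1/\alpha}+|x-y|)^{-n-\alpha}$, by \cite{BG}. So \eqref{P} holds with $m=\alpha$ and the integrable profile $\omega_\alpha$, and Theorem~\ref{th1} applies.
\end{proof}

For $U=\R^n$, part (ii) was obtained in \cite{CDFLY} when $n=1$.

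\begin{thebibliography}{99}

\bibitem{BG} R.M. Blumenthal and R.K. Getoor, Some theorems on stable processes. \emph{Trans. Amer. Math. Soc.} \textbf{95} (1960), 263--273.

\bibitem{BDN} T.A. Bui, P. D'Ancona and F. Nicola, Sharp $L^p$ estimates for Schr\"odinger groups on spaces of homogeneous type. \emph{Rev. Mat. Iberoam.} \textbf{36} (2020), 455--484.

\bibitem{CCO} G. Carron, T. Coulhon and E.M. Ouhabaz, Gaussian estimates and $L^p$-boundedness of Riesz means. \emph{J. Evol. Equ.} \textbf{2} (2002), 299--317.

\bibitem{CKS} S. Chanillo, D.S. Kurtz and G. Sampson, Weighted weak $(1,1)$ and weighted $L^p$ estimates for oscillating kernels. \emph{Trans. Amer. Math. Soc.} \textbf{295} (1986), 127--145.

\bibitem{CDFLY} P. Chen, X.T. Duong, Z. Fan, J. Li and L. Yan, The Schr\"odinger equation in $L^p$ spaces for operators with heat kernel satisfying Poisson type bounds. arXiv:2007.01469.

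\bibitem{CDLSY} P. Chen, X.T. Duong, J. Li, L. Song and L. Yan, Weak type $(1,1)$ bounds for Schr\"odinger groups. \emph{Michigan Math. J.} \textbf{73} (2023), 97--122; arXiv:1906.05519.

\bibitem{CDLY} P. Chen, X.T. Duong, J. Li and L. Yan, Sharp endpoint $L^p$ estimates for Schr\"odinger groups. \emph{Math. Ann.} \textbf{378} (2020), 667--702.

\bibitem{COSY} P. Chen, E.M. Ouhabaz, A. Sikora and L. Yan, Sharp spectral multipliers without semigroup framework and application to random walks. arXiv:1902.11002.

\bibitem{CW} R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}. Lecture Notes in Math. \textbf{242}, Springer, 1971.

\bibitem{DN} P. D'Ancona and F. Nicola, Sharp $L^p$ estimates for Schr\"odinger groups. \emph{Rev. Mat. Iberoam.} \textbf{32} (2016), 1019--1038.

\bibitem{DM} X.T. Duong and A. McIntosh, Singular integral operators with non-smooth kernels on irregular domains. \emph{Rev. Mat. Iberoam.} \textbf{15} (1999), 233--265.

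\bibitem{Fan} Z. Fan, Weak type $(p,p)$ bounds for Schr\"odinger groups via generalized Gaussian estimates. arXiv:2007.01468.

\bibitem{F} C. Fefferman, Inequalities for strongly singular convolution operators. \emph{Acta Math.} \textbf{124} (1970), 9--36.

\bibitem{He} W. Hebisch, Functional calculus for slowly decaying kernels. Preprint, 1995.

\bibitem{JN} A. Jensen and S. Nakamura, $L^p$-mapping properties of functions of Schr\"odinger operators and their applications to scattering theory. \emph{J. Math. Soc. Japan} \textbf{47} (1995), 253--273.

\bibitem{LL} H. Li and M. Lemm, Emergent causality of macroscopic transport and equilibration in long-range quantum systems. arXiv:2611.27650.

\bibitem{Me} K. Merz, A H\"ormander spectral multiplier theorem for fractional Hardy operators. arXiv:2610.31532.

\bibitem{Mi} A. Miyachi, On some Fourier multipliers for $H^p(\R^n)$. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980), 157--179.

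\bibitem{RS} K.M. Rogers and A. Seeger, Endpoint maximal and smoothing estimates for Schr\"odinger equations. \emph{J. Reine Angew. Math.} \textbf{640} (2010), 47--66.

\bibitem{T} M.C. Tran, C.-F. Chen, A. Ehrenberg, A.Y. Guo, A. Deshpande, Y. Hong, Z.-X. Gong, A.V. Gorshkov and A. Lucas, Hierarchy of linear light cones with long-range interactions. arXiv:2001.11509.

\end{thebibliography}

\end{document}
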